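\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\Mp}{\mathcal{M}_n^{\bullet}}

\title[Bipartite planar maps and the Brownian map]{A short proof that rescaled bipartite planar maps converge to the Brownian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham proved that a uniform rooted bipartite planar map with $n$ edges, with graph distances multiplied by $(2n)^{-1/4}$, converges in distribution to the Brownian map in the Gromov--Hausdorff sense. We give a short proof. The two-type tree that codes the map can be folded into a uniform plane tree with independent $\pm1$ label increments, in such a way that its label sequence is a subsequence of that of the folded tree. The classical convergence of the discrete snake then replaces the invariance principles on which the earlier proofs are based.
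\end{abstract}

\maketitle

\section{Introduction}

Since the work of Le Gall \cite{LG13} and Miermont \cite{Mi13}, the Brownian map has been identified as the scaling limit of many families of random planar maps; see for instance \cite{ABA,BJM,Ma18,St}. The purpose of this note is to give a simple proof of one of these results, Abraham's theorem \cite{Ab} on bipartite maps with a given number of edges.

By a planar map we mean a finite connected multigraph drawn on the sphere without crossings, two drawings being identified when an orientation-preserving homeomorphism takes one to the other. The map is bipartite when all its cycles have even length. It is rooted when one oriented edge is singled out, and pointed when one vertex, the origin, is singled out. We write $V(M)$ for the set of vertices of a map $M$ and $\dgr$ for its graph distance. Among bipartite planar maps with $n$ edges, the rooted ones form the set $\mathbf{M}^b_n$, and the rooted and pointed ones form the set $\mathbf{M}^{b\bullet}_n$.

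\begin{theorem}[Abraham \cite{Ab}]\label{main}
If $\Mn$ is a uniform random element of $\mathbf{M}^b_n$, then
$$\big(V(\Mn),(2n)^{-1/4}\dgr\big)\xrightarrow[n\to\infty]{(d)}(\mathbf{m}_\infty,D^*)$$
in the Gromov--Hausdorff space of isometry classes of compact metric spaces, where $(\mathbf{m}_\infty,D^*)$ denotes the Brownian map.
\end{theorem}

The definition of the limit is recalled in Section \ref{sec:def}.

The earlier proofs known to us start from the bijection of Bouttier, Di Francesco and Guitter \cite{BDG} between pointed bipartite maps and labeled two-type trees called mobiles. Their main task is an invariance principle for the random mobile. Abraham views it as a two-type Galton--Watson tree conditioned on its total size. She combines Miermont's theorems on multitype spatial trees \cite{Mi08} with a modified \L ukasiewicz path, local limit theorems, moderate deviation bounds and an absolute continuity argument. Marzouk \cite{Ma18} passes to a one-type tree by the bijection of Janson and Stef\'ansson \cite{JS}, in which the label increments of siblings are dependent and not individually centered. He then proves an invariance principle for labeled trees with prescribed degrees. This method covers far more models than Theorem \ref{main}; see also \cite{KM,Ma22}.

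Our proof needs no new invariance principle. We fold each black vertex of the mobile, together with its neighbors, into a small tree with a single local maximum (Proposition \ref{fold}). Except for one prescribed sign, the result is a uniform plane tree whose edges carry independent uniform signs. The label sequence of the mobile is exactly what one sees by going around this tree and recording the label after each downward step. This also explains the constant in Theorem \ref{main}: the tour has $2n$ steps and the signs have variance one.

The use of such trees has a history. Bouttier, Fusy and Guitter \cite[Section 2]{BFG}, building on the bijection of Ambj\o rn and Budd \cite{AB}, showed that pointed bipartite maps correspond to trees with $\pm1$ increments, the faces of the map being the local maxima of the tree. Bettinelli, Jacob and Miermont \cite[Section 1.2]{BJM} record Fusy's suggestion that their treatment of general maps should extend to bipartite maps through this correspondence. They note that the details require some work and do not pursue it. The choice of the tree is therefore not ours. What we add is the direct passage between this tree and the mobile, which provides the usual distance bounds without any estimate, and an elementary argument (Lemma \ref{valley}) which makes it unnecessary to control face degrees as in \cite{BJM}. The limit is identified by Le Gall's re-rooting argument \cite[Section 8.3]{LG13}, and the origin is removed as in \cite{Ab,BJM}.

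Apart from textbook facts, we rely on three published results, each stated where it is used:
\begin{itemize}
\item the bijection of \cite{BDG};
\item the convergence of the discrete snake with i.i.d.\ increments on a uniform plane tree \cite{MM,JM};
\item Le Gall's formula for the law of the distance between two uniform points of the Brownian map \cite{LG13}.
\end{itemize}
The last of these is a deep property of the limiting space, and the earlier proofs depend on it as well. No result of \cite{Ab,BFG,BJM,Ma18} is used. Unlike that of \cite{Ma18}, our argument is specific to the uniform distribution.

Section \ref{sec:bij} contains the combinatorics. Two estimates on random trees are proved in Section \ref{sec:random}, and Section \ref{sec:label} draws their consequences for the mobile. The theorem is established for pointed maps in Section \ref{sec:pointed}, and in its stated form in Section \ref{sec:rooted}.

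\section{Bipartite planar maps and signed trees}\label{sec:bij}

\subsection{Trees}
Plane trees are finite and rooted, and $|u|$ is the generation of a vertex $u$. Going clockwise around a plane tree with $n$ edges, starting from the root corner, we obtain its contour sequence $u_0,u_1,\dots,u_{2n}$. This tour follows each edge once in each direction. At a vertex, it arrives along an edge, passes through a corner, and leaves along the next edge in clockwise order. Every corner is visited once, except that the root corner is visited at both times $0$ and $2n$. The contour function $i\mapsto|u_i|$ is a Dyck path, and this gives a bijection between plane trees and Dyck paths.

A \emph{mobile} is a plane tree whose vertices are white in even generations and black in odd generations, with an integer label $\ell(v)$ on each white vertex. The root has label $0$, and the label decreases by at most $1$ from each neighbor of a black vertex to the next one in clockwise order. Let $\mathbf{T}_n$ be the set of mobiles with $n$ edges. The terms of even index in the contour sequence of a mobile form its white contour sequence $v_0,\dots,v_n$. They satisfy $\ell(v_{k+1})\ge\ell(v_k)-1$.

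A \emph{signed tree} is a plane tree with an integer label $\ell(u)$ on every vertex, such that the root has label $0$ and the labels of adjacent vertices differ by exactly $1$. The sign of an edge is the label of the child minus that of the parent. The words ``higher'' and ``lower'' always refer to labels. A step of the contour is a \emph{descent} if it goes to a lower vertex, and a corner is \emph{marked} if it is reached by a descent. A vertex thus has one marked corner for each higher neighbor. A vertex without higher neighbors is called a \emph{peak}.

Let $\mathbf{S}_n$ be the set of signed trees with $n$ edges whose root corner is marked. This condition says that the edge from the root to its last child has sign $+1$. Each edge gives exactly one descent, so the visits to marked corners of a tree in $\mathbf{S}_n$ occur at times
$$0=g_0<g_1<\dots<g_n=2n.$$
Exactly $k$ of the first $g_k$ steps are descents, whence
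\begin{equation}\label{time}
g_k=2k+\ell(u_{g_k}),\qquad 0\le k\le n.
\end{equation}

\subsection{The Bouttier--Di Francesco--Guitter bijection}
Take a mobile in $\mathbf{T}_n$ and an additional vertex $\partial$. The successor of a white corner is the next white corner, in cyclic contour order, that has a smaller label; that label is then smaller by exactly $1$. If there is no such corner, the successor is $\partial$. Join each white corner to its successor by non-crossing arcs, and erase the black vertices and the edges of the mobile. Point the resulting map at $\partial$, and root it at the arc issued from the root corner, with an orientation specified by an element of $\{0,1\}$.

By \cite[Section 2]{BDG}, this is a bijection from $\mathbf{T}_n\times\{0,1\}$ onto $\mathbf{M}_n^{b\bullet}$. The vertices of the map are $\partial$ and the white vertices, and for every white vertex $v$,
\begin{equation}\label{dist}
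\dgr(\partial,v)=\ell(v)-\min\ell+1.
\end{equation}
We also need the standard bound (compare \cite[Lemma 3.1]{LG07}): for $0\le i\le j\le n$,
\begin{equation}\label{upper}
\dgr(v_i,v_j)\le \ell(v_i)+\ell(v_j)-2\max\Big(\min_{k\in[i,j]}\ell(v_k),\min_{k\in[0,i]\cup[j,n]}\ell(v_k)\Big)+2.
\end{equation}
Indeed, let $m$ be the minimal label on one of the two cyclic intervals with endpoints $i$ and $j$. Starting from either endpoint, the iterated successors reach the first corner with label $m-1$ after this interval, or $\partial$ if there is none. This takes $\ell(v_i)-m+1$ and $\ell(v_j)-m+1$ steps respectively.

\subsection{Folding a mobile}

\begin{proposition}\label{fold}
There is a bijection from $\mathbf{S}_n$ onto $\mathbf{T}_n$ with the following properties. The white vertices of the mobile are the vertices of the signed tree that are not peaks, they have the same labels, and
\begin{equation}\label{subseq}
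v_k=u_{g_k},\qquad 0\le k\le n.
\end{equation}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,
w/.style={circle,draw,minimum size=6.5mm,inner sep=0pt,font=\small},
p/.style={rectangle,draw,minimum size=5.5mm,inner sep=0pt,font=\small},
b/.style={circle,fill,minimum size=2mm,inner sep=0pt}]
\node[w] (a) at (0,0) {$0$};
\node[w] (b) at (-1,1.2) {$-1$};
\node[w] (c) at (1,1.2) {$1$};
\node[p] (d) at (-1,2.4) {$0$};
\node[w] (f) at (0.3,2.4) {$0$};
\node[p] (g) at (1.7,2.4) {$2$};
\draw (a)--(b) (a)--(c) (c)--(f) (c)--(g);
\draw[dashed] (b)--(d);
\draw[<->] (2.6,1.2)--(3.6,1.2);
\node[w] (A) at (5.6,0) {$0$};
\node[b] (K) at (5.6,0.8) {};
\node[w] (B) at (4.5,1.6) {$-1$};
\node[w] (F) at (5.6,1.6) {$0$};
\node[w] (C) at (6.7,1.6) {$1$};
\node[b] (J) at (4.5,2.5) {};
\draw (A)--(K) (K)--(B) (K)--(F) (K)--(C);
\draw[dashed] (B)--(J);
\end{tikzpicture}
\caption{A signed tree made of two hills (solid and dashed), with peaks drawn as squares, and the corresponding mobile. Here $(g_0,\dots,g_5)=(0,1,3,6,9,10)$, and the labels at these times are $0,-1,-1,0,1,0$.}
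\end{figure}

\begin{proof}
In the first two steps trees are unrooted, have at least one edge, and need not have a vertex with label $0$. Marked corners and peaks still make sense. A \emph{star} is a mobile with a single black vertex; its white vertices are called its leaves. A \emph{hill} is a signed tree in which no vertex has two higher neighbors.

\smallskip
\emph{Step 1. Hills correspond to stars.}
Since each edge has one lower end, a hill with $q$ edges has $q$ vertices with one higher neighbor, and therefore exactly one peak. Moving repeatedly to the higher neighbor leads to this peak. Hills are thus precisely the trees labeled by a constant minus the distance to some vertex. Read from a corner of the peak, the labels around a hill are a constant minus a contour function. On the other hand, every cyclic sequence of integers with increments $\pm1$, read from one of its maxima, is a constant minus a Dyck path. Choosing another maximum only changes the root corner of the tree coded by this path. Hence each such cyclic sequence is the sequence of labels around exactly one hill.

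Now keep only the terms $\lambda_1,\dots,\lambda_q$ of the cyclic sequence that are reached by a descent. They satisfy $\lambda_{j+1}\ge\lambda_j-1$ cyclically. Every cyclic sequence with this property arises exactly once, because between $\lambda_j$ and $\lambda_{j+1}$ the labels must climb to $\lambda_{j+1}+1$ and then go down one step. These sequences are just the label sequences of stars. We have obtained a bijection between hills and stars with $q$ edges. It matches the marked corners of the hill with the leaves of the star, preserving labels and cyclic order.

\smallskip
\emph{Step 2. Cutting and gluing.}
To cut a vertex along some of its corners is to replace it by one copy for each sector between consecutive chosen corners, each copy keeping the edges of its sector. Cutting the white vertices of a mobile along all their corners produces stars. Conversely, glue stars at leaves with equal labels so as to form a tree, and choose a cyclic order of the pieces at each gluing point. This gives a mobile, whose white corners are the corners between consecutive pieces. We regard a leaf that is glued to nothing as a gluing point with a single piece.

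In a signed tree, cut every vertex other than a peak along its marked corners. These are the corners that follow an edge leading to a higher neighbor. Each sector therefore contains exactly one such edge, namely its last one. It follows that the pieces are hills, and that their marked corners are exactly the corners created by the cuts. Conversely, glue hills at marked corners with equal labels so as to form a tree, with any cyclic order at each gluing point. This gives a signed tree whose marked corners are the corners between consecutive pieces, so that cutting and gluing are inverse operations.

Signed trees and mobiles are thus assembled by the same rule, from hills and from stars respectively. Replacing each hill by its star is a bijection between them, and it preserves the number of edges. The gluing points are the non-peak vertices on one side and the white vertices on the other. The corners between consecutive pieces are the marked corners on one side and the white corners on the other.

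\smallskip
\emph{Step 3. Contours.}
Starting from a corner between two consecutive pieces, both contours follow the second piece up to its next marked corner or leaf. There they arrive at the corner between this piece and the following one. By Step 1, the marked corners of the signed tree and the white corners of the mobile are therefore visited in the same cyclic order. Rooting the two trees at corresponding corners with label $0$ gives the required bijection, together with \eqref{subseq}.
\end{proof}

\section{Random signed trees}\label{sec:random}

Let $\theta_n$ be uniform on $\mathbf{S}_n$. Proposition \ref{fold} turns it into a uniform mobile. Together with an independent fair bit, this mobile codes a uniform element $\Mp$ of $\mathbf{M}_n^{b\bullet}$.

Let $\tilde\theta_n$ be a uniform plane tree with $n$ edges, equipped with independent uniform signs. Then $\theta_n$ is distributed as $\tilde\theta_n$ conditioned on an event of probability $1/2$. In the two lemmas below it is therefore enough to work with $\tilde\theta_n$, at the cost of a factor $2$.

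List the vertices of the tree as $w_0,\dots,w_n$ in order of first visit by the contour, and let $p_n(m)$ be the number of peaks among $w_1,\dots,w_m$. Note that the root $w_0$ of $\theta_n$ is never a peak.

\begin{lemma}\label{peaks}
For the tree $\theta_n$,
$$P\Big(\max_{0\le m\le n}\Big|p_n(m)-\frac m3\Big|>2n^{3/4}\Big)=O\big(n^{5/2}e^{-\sqrt n/2}\big).$$
\end{lemma}

\begin{proof}
We use the bounded differences inequality \cite{McD} in the following form. If $F$ is a function of at most $n$ independent variables, and changing one of them changes $F$ by at most $2$, then
\begin{equation}\label{mcd}
P\big(|F-E[F]|>n^{3/4}\big)\le 2e^{-\sqrt n/2}.
\end{equation}

Fix $m$, and let $k_i$ be the number of children of $w_i$ in $\tilde\theta_n$. Given the unlabeled tree, a vertex $w_i$ with $i\ge1$ is a peak with probability $2^{-k_i-1}$, and changing one sign affects the status of at most two vertices. By \eqref{mcd}, $p_n(m)$ is within $n^{3/4}$ of $\sum_{i=1}^m2^{-k_i-1}$, except with probability at most $2e^{-\sqrt n/2}$.

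Next let $G_0,\dots,G_n$ be independent, with $P(G_i=k)=2^{-k-1}$ for $k\ge0$. The sequence of child numbers of any given plane tree with $n$ edges has probability $2^{-2n-1}$ under this law. Hence $(k_0,\dots,k_n)$ is distributed as $(G_0,\dots,G_n)$ conditioned on an event of probability $2^{-2n-1}\frac1{n+1}\binom{2n}n$, which is of order $n^{-3/2}$. Since $E[2^{-G_i-1}]=\sum_{k\ge0}4^{-k-1}=1/3$, a second application of \eqref{mcd} shows that $\sum_{i=1}^m2^{-k_i-1}$ is within $n^{3/4}$ of $m/3$, except with probability $O(n^{3/2}e^{-\sqrt n/2})$. Summing over $m$ completes the proof.
\end{proof}

A \emph{branch} of length $h$ is a sequence of vertices $x_0,\dots,x_h$ in which each vertex is the parent of the next one. A \emph{valley} of this branch is a vertex $x_i$, $0<i<h$, which is lower than both $x_{i-1}$ and $x_{i+1}$. Set $h_n=\lceil n^{1/4}\rceil$.

\begin{lemma}\label{valley}
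The probability that $\theta_n$ has a branch of length $h_n$ without a valley is at most $2n(h_n+1)2^{-h_n}$.
\end{lemma}

\begin{proof}
A branch of length $h_n$ is determined by its last vertex, so there are at most $n$ of them. It has no valley if and only if, along the branch, all the signs $+1$ come before all the signs $-1$. This holds for $h_n+1$ of the $2^{h_n}$ sign sequences.
\end{proof}

\section{Convergence of the label function}\label{sec:label}

Let $\e=(\e_t)_{0\le t\le1}$ be a Brownian excursion of duration $1$. Let $Z$ be the head of the Brownian snake driven by $\e$: given $\e$, it is the continuous centered Gaussian process with covariance $E[Z_sZ_t\mid\e]=\min_{[s,t]}\e$ for $s\le t$.

For a signed tree with $n$ edges, put $C_n(i)=|u_i|$ and $L_n(i)=\ell(u_i)$, and interpolate linearly. The convergence of the discrete snake \cite{MM,JM}, in the case of uniform plane trees and uniform $\pm1$ increments, states that for $\tilde\theta_n$
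\begin{equation}\label{snake}
\Big(\frac{C_n(2nt)}{(2n)^{1/2}},\frac{L_n(2nt)}{(2n)^{1/4}}\Big)_{0\le t\le1}\xrightarrow[n\to\infty]{(d)}(\e_t,Z_t)_{0\le t\le1}
\end{equation}
for the uniform topology. We can obtain $\theta_n$ from $\tilde\theta_n$ by resetting one sign to $+1$, which changes each label by at most $2$. So \eqref{snake} also holds for $\theta_n$.

The pair $(C_n,L_n)$ determines $\theta_n$. By Skorokhod's representation theorem, we may assume from now on that the trees $\theta_n$, the maps $\Mp$ and the pair $(\e,Z)$ are defined on one probability space, and that \eqref{snake} holds almost surely for $\theta_n$. Write $v_0^n,\dots,v^n_n$ for the white contour sequence of the mobile associated with $\theta_n$, and let $N_n(k)$ be the number of distinct vertices among $v^n_0,\dots,v^n_k$.

\begin{proposition}\label{limit}
Almost surely, the following three statements hold.
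\begin{enumerate}
\item[(i)] $(2n)^{-1/4}\ell(v^n_{\lfloor nt\rfloor})\to Z_t$, uniformly in $t\in[0,1]$.
\item[(ii)] $n^{-1}N_n(\lfloor nt\rfloor)\to 2t/3$, uniformly in $t\in[0,1]$.
\item[(iii)] Whenever $s<t$ are such that $\e_s=\e_t<\e_r$ for all $r\in(s,t)$, there are integers $i_n,j_n$ with $i_n/n\to s$, $j_n/n\to t$ and $v^n_{i_n}=v^n_{j_n}$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds of Lemmas \ref{peaks} and \ref{valley} are summable. By the Borel--Cantelli lemma, the exceptional events in these lemmas almost surely occur for only finitely many $n$. We fix an outcome for which this is so and \eqref{snake} holds. Then $\max C_n=o(n)$ and $\max|L_n|=o(n)$, and \eqref{time} gives
\begin{equation}\label{clock}
\max_{0\le k\le n}|g_k-2k|=o(n).
\end{equation}

(i) By \eqref{subseq}, $\ell(v_k^n)=L_n(g_k)$. The claim follows from \eqref{snake}, \eqref{clock} and the uniform continuity of $Z$.

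(ii) By time $g_k$, the contour of $\theta_n$ has made $m=(g_k+C_n(g_k))/2=k+o(n)$ steps away from the root, so it has visited exactly the vertices $w_0,\dots,w_m$. It has also visited all their corners, except possibly for the $C_n(g_k)+1$ vertices on the path from the root to $u_{g_k}$. By \eqref{subseq}, $N_n(k)$ counts the vertices having a marked corner that is visited by time $g_k$. It therefore differs by at most $C_n(g_k)+1$ from the number of non-peak vertices among $w_0,\dots,w_m$. That number is $m+1-p_n(m)=2k/3+o(n)$, uniformly in $k$.

(iii) Fix $r\in(s,t)$. Let $s_n,r_n,t_n$ be the integer parts of $2ns,2nr,2nt$, and put $H_n=\max(C_n(s_n),C_n(t_n))$. We have $(2n)^{-1/2}H_n\to\e_s<\e_r$ and $h_n=o(\sqrt n)$, so $C_n(r_n)>H_n+h_n$ for large $n$. The ancestors of $u_{r_n}$ in generations $H_n,\dots,H_n+h_n$ then form a branch of length $h_n$. Let $x$ be a valley of this branch, and let $x'$ be its child on the branch.

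Let $a_n$ be the time when the contour arrives at $x$ from its parent, and $b_n$ the time when it returns to $x$ from $x'$. Both of these steps are descents, because $x$ is a valley. Hence $a_n=g_{i_n}$ and $b_n=g_{j_n}$ for some $i_n,j_n$, and $v^n_{i_n}=v^n_{j_n}=x$.

The interval $[a_n,b_n]$ contains $r_n$, and on this interval $C_n\ge|x|>H_n$. Therefore $s_n<a_n\le r_n\le b_n<t_n$. Moreover $C_n(a_n)=C_n(b_n)=|x|$, and $(2n)^{-1/2}|x|\to\e_s$. Any limit point of $a_n/(2n)$ is thus a point of $[s,r]$ at which $\e$ equals $\e_s$, and so must be $s$. In the same way $b_n/(2n)\to t$. We conclude using \eqref{clock}.
\end{proof}

\section{Convergence of rooted and pointed maps}\label{sec:pointed}

The aim of this section is to show that, on the probability space of Section \ref{sec:label},
\begin{equation}\label{pointed}
\big(V(\Mp),(2n)^{-1/4}\dgr\big)\xrightarrow[n\to\infty]{}(\mathbf{m}_\infty,D^*)\quad\text{in probability.}
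\end{equation}

\subsection{Definition of the Brownian map}\label{sec:def}
For $0\le s\le t\le1$, write $s\sim t$ if $\e_s=\e_t=\min_{[s,t]}\e$, and set
$$D^0(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\min_{[0,s]\cup[t,1]}Z\Big).$$
Both are extended by symmetry. Let $D^*$ be the largest pseudo-metric on $[0,1]$ that is bounded above by $D^0$ and vanishes on all pairs $s\sim t$. By the triangle inequality, this agrees with the definition by an infimum over chains in \cite{LG13}. The Brownian map $\mathbf{m}_\infty$ is the quotient of $[0,1]$ by the relation $D^*=0$, equipped with $D^*$. We write $\Pi$ for the projection onto it.

Let $X$ and $Y$ be independent and uniform on $[0,1]$, and independent of all the random objects introduced so far. The property of the Brownian map that we need is \cite[Corollary 7.3]{LG13}:
\begin{equation}\label{LG}
D^*(X,Y)\overset{(d)}{=}Z_X-\min Z.
\end{equation}

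\subsection{Proof of the convergence}
Define a pseudo-metric on $[0,1]$ by
$$d_n(s,t)=(2n)^{-1/4}\dgr\big(v^n_{\lfloor ns\rfloor},v^n_{\lfloor nt\rfloor}\big),$$
where distances are measured in $\Mp$. By \eqref{upper} and Proposition \ref{limit}(i), there are random variables $\eta_n\to0$ a.s.\ such that
\begin{equation}\label{D0}
d_n(s,t)\le D^0(s,t)+\eta_n\qquad\text{for all }s,t\in[0,1].
\end{equation}
Put $\omega(\delta)=\sup\{D^0(s,t):|s-t|\le\delta\}$. Since $Z$ is continuous, $\omega(\delta)\to0$ as $\delta\to0$. If $|s-s'|\le\delta$ and $|t-t'|\le\delta$, the triangle inequality gives
\begin{equation}\label{equi}
|d_n(s,t)-d_n(s',t')|\le2\omega(\delta)+2\eta_n,\qquad|D^*(s,t)-D^*(s',t')|\le2\omega(\delta).
\end{equation}
The following two lemmas are proved in the next subsection.

\begin{lemma}\label{above}
Almost surely, $\limsup_n d_n(s,t)\le D^*(s,t)$ for all $s,t\in[0,1]$.
\end{lemma}

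\begin{lemma}\label{twopoint}
The variables $d_n(X,Y)$ converge in distribution to $Z_X-\min Z$.
\end{lemma}

To deduce \eqref{pointed}, set $\Delta_n=\arctan d_n(X,Y)-\arctan D^*(X,Y)$. Lemma \ref{twopoint} and \eqref{LG} give $E[\Delta_n]\to0$. Lemma \ref{above} and dominated convergence give $E[\Delta_n^+]\to0$. Hence $E|\Delta_n|=2E[\Delta_n^+]-E[\Delta_n]\to0$, and $d_n(X,Y)\to D^*(X,Y)$ in probability. It follows that
$$I_n=\int_0^1\!\!\int_0^1 1\wedge|d_n(s,t)-D^*(s,t)|\,ds\,dt$$
tends to $0$ in $L^1$. For $\delta\in(0,1)$, every point of $[0,1]^2$ lies in a subsquare of side $\delta$. Averaging over this square and using \eqref{equi}, we get
$$1\wedge\sup|d_n-D^*|\le\delta^{-2}I_n+4\omega(\delta)+2\eta_n.$$
Letting $n\to\infty$ and then $\delta\to0$ shows that $\sup|d_n-D^*|\to0$ in probability.

This supremum is the distortion of the correspondence $\{(v^n_{\lfloor nt\rfloor},\Pi(t)):t\in[0,1]\}$ between $V(\Mp)\setminus\{\partial\}$, with the rescaled distance, and $\mathbf{m}_\infty$. Since $\partial$ is adjacent to a white vertex, the Gromov--Hausdorff distance between the two spaces in \eqref{pointed} is at most $\frac12\sup|d_n-D^*|+(2n)^{-1/4}$. This proves \eqref{pointed}.

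\subsection{Proofs of Lemmas \ref{above} and \ref{twopoint}}

\begin{proof}[Proof of Lemma \ref{above}]
The function $D=\limsup_n d_n$ is a pseudo-metric, and $D\le D^0$ by \eqref{D0}. By the definition of $D^*$, it suffices to check that $D(s,t)=0$ whenever $s<t$ and $s\sim t$.

Suppose first that $\e_r>\e_s$ for all $r\in(s,t)$. With $i_n,j_n$ as in Proposition \ref{limit}(iii), we have $d_n(i_n/n,j_n/n)=0$ for large $n$, and \eqref{equi} gives $D(s,t)=0$. Otherwise, there is some $r\in(s,t)$ with $\e_r=\e_s$. It is unique, because the local minima of $\e$ almost surely have distinct values. The first case then applies to $(s,r)$ and to $(r,t)$, and $D(s,t)\le D(s,r)+D(r,t)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{twopoint}]
List the $N_n(n)$ white vertices in order of first appearance in $v^n_0,\dots,v^n_n$. Let $A_n$ and $B_n$ be those of ranks $\lceil XN_n(n)\rceil$ and $\lceil YN_n(n)\rceil$, and let $nX_n$ and $nY_n$ be the indices of their first appearances. Proposition \ref{limit}(ii) shows that $X_n\to X$ and $Y_n\to Y$ a.s. By \eqref{equi}, and by \eqref{dist} together with Proposition \ref{limit}(i), we have almost surely
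\begin{equation}\label{two}
(2n)^{-1/4}\dgr(A_n,B_n)-d_n(X,Y)\to0,\qquad(2n)^{-1/4}\dgr(A_n,\partial)\to Z_X-\min Z.
\end{equation}

Given the rooted map underlying $\Mp$, the origin $\partial$ is uniform among its vertices. Given also $\partial$, the vertices $A_n$ and $B_n$ are independent and uniform among the other vertices. So, conditionally on the rooted map and on $\{A_n\ne B_n\}$, the triple $(\partial,A_n,B_n)$ is uniform among ordered triples of distinct vertices. The laws of $\dgr(A_n,B_n)$ and $\dgr(A_n,\partial)$ are therefore at total variation distance at most $P(A_n=B_n)=E[1/N_n(n)]$, which tends to $0$. The lemma now follows from \eqref{two}.
\end{proof}

\begin{remark}
In \cite{Ab} the corresponding step is carried out by moving the root edge. We exchange the origin with a uniform vertex instead, because the labels in \eqref{dist} measure distances from $\partial$ rather than from $v_0^n$. This is why Proposition \ref{limit}(ii) is needed.
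\end{remark}

\section{Convergence of rooted maps}\label{sec:rooted}

Let $\mu_n$ be the uniform law on $\mathbf{M}^b_n$, and let $\mu_n^\bullet$ be the law of the rooted map underlying $\Mp$. Theorem \ref{main} is a consequence of \eqref{pointed} and of the next proposition.

\begin{proposition}
The total variation distance between $\mu_n$ and $\mu_n^\bullet$ tends to $0$.
\end{proposition}

\begin{proof}
Set $R_n=2n/(3\,\#V(\Mp))$. By Proposition \ref{fold}, $\#V(\Mp)=n+2-p_n(n)$. Outside the exceptional event of Lemma \ref{peaks} we thus have $R_n=1+O(n^{-1/4})$, and $R_n\le n$ always. Hence $E|R_n-1|\to0$. Since $\mu_n^\bullet(M)$ is proportional to $\#V(M)$, the density of $\mu_n$ with respect to $\mu_n^\bullet$, evaluated at $\Mp$, equals $R_n/E[R_n]$. The total variation distance is therefore $\frac12E\big|R_n/E[R_n]-1\big|$, which tends to $0$.
\end{proof}

\end{document}
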